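\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}

\newcommand{\Both}{\mathrm{Both}}
\newcommand{\Either}{\mathrm{Either}}

\begin{document}

\title{Point Deletion and Number of Quantifiers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Fagin, Lenchner, Regan and Vyas that
determines exactly how many quantifiers are needed to distinguish two finite
linear orders. The original proof analyzes multi-structural games and an
auxiliary game with atoms. We replace that analysis by a pigeonhole lemma,
which says how long an interval must be before one of its points can be deleted
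without falsifying a prenex formula. The matching sentences, for all sizes at
once, come from a single induction.
\end{abstract}

\maketitle

\section{Introduction}

Ehrenfeucht--Fra\"{\i}ss\'e games are the usual way to show that a property of
finite structures needs large quantifier rank. In their best-known application,
two finite linear orders of different sizes agree on all first-order sentences
of rank $r$ exactly when both have at least $2^r-1$ elements \cite{Ros82}. The
\emph{number} of quantifiers is a finer measure. For example,
$\exists x(\exists y\,(y<x)\wedge\exists z\,(x<z))$ tells three points from two
with rank $2$, but no sentence with only two quantifiers does so.

The corresponding game is due to Immerman \cite{Imm81}. Fagin, Lenchner, Regan
and Vyas \cite{FLRV25} rediscovered it and named it the
\emph{multi-structural game}, or MS game. A \emph{board} is a structure together
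with the tuple of elements chosen from it so far, and a position is a pair
$(\mathcal A,\mathcal B)$ of sets of boards. In each round Spoiler takes one of
the two sets and chooses an element on each of its boards. Duplicator copies the
boards of the other set as often as she likes and chooses an element on each
copy. She wins if at the end the tuples of two boards, one from each set, have
the same atomic type. Say that a formula \emph{separates} $\mathcal A$ from
$\mathcal B$ if it is true throughout $\mathcal A$ and false throughout
$\mathcal B$.

\begin{thm}[Equivalence Theorem \cite{Imm81,FLRV25}]\label{thm:equiv}
Spoiler can win from $(\mathcal A,\mathcal B)$ in $r$ rounds exactly when some
formula with at most $r$ quantifiers separates $\mathcal A$ from $\mathcal B$.
\end{thm}

All our linear orders are finite and nonempty, and formulas about them use only
$<$ and $=$.

\begin{defi}
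For $r\ge1$, let $g(r)$ be the largest $k$ for which some sentence with $r$
quantifiers is true in precisely the linear orders of size at least $k$.
\end{defi}

We reprove the two main results of \cite{FLRV25}, which are Theorems 1.6 and 1.7
there.

\begin{thm}\label{thm:g}
We have $g(1)=1$, $g(2)=2$, $g(3)=4$, $g(4)=10$ and, for $r>4$,
\[
g(r)=\begin{cases}2g(r-1)&\text{for even $r$,}\\
2g(r-1)+1&\text{for odd $r$.}\end{cases}
\]
\end{thm}

\begin{thm}\label{thm:pairs}
For $r\ge 1$ and linear orders of sizes $m<n$, the following are equivalent:
\begin{enumerate}
\item[(i)] $m\ge g(r)$;
\item[(ii)] the two orders agree on all sentences with at most $r$ quantifiers;
\item[(iii)] Duplicator wins the $r$-round MS game on the two orders.
\end{enumerate}
\end{thm}

The harder half of the original proof is the upper bound on $g$. The natural
recursion on Duplicator's strategies fails \cite[Section~5]{FLRV25}. The proof
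therefore introduces a game with ``atoms'' and two further threshold functions,
proves a reduction lemma for that game, and follows play on several boards. The
value $g(3)$ is found by working through a table of moves.

We instead fix one formula and one order, and delete one point. Call a formula
\emph{$t$-stable} if it stays true when a point is deleted from any of the
intervals cut out by its free variables, provided that interval has more than
$t$ points. By the pigeonhole principle, prefixing quantifiers changes $t$ at
worst as follows:
\[
\forall\colon\ t\mapsto 2t,\qquad\quad
\exists\colon\ t\mapsto 2t+1,\qquad\quad
\exists\exists\colon\ t\mapsto 3t+2.
\]
So any two quantifiers take $t$ to at most $4t+2$. Starting at $0$ we get
$2,10,42,\dots$ for even $r$, and one more quantifier gives $1,5,21,\dots$ for
odd $r$. This is the entire upper bound, except for a short argument that lowers
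$5$ to $4$.

For the lower bound we keep the halving idea of \cite{FLRV25}, but apply it to
arbitrary quantifier-free definable sets. The induction can then start at $r=1$
and treat every size up to $g(r)$ together. This removes the hand-built
four-quantifier sentences for the sizes $5$ through $10$, the tracking of end
moves through later rounds, and the separate argument for sizes between
$g(r-1)$ and $g(r)$.

\subsection{Related work}
The closest work is \cite{FLRV25}. The rules $t\mapsto 2t$ and $t\mapsto2t+1$
have counterparts for the game with atoms in its Section~7. Two formulas in our
Proposition~\ref{prop:lower} come from its Section~6, as we indicate there.
Fagin, Lenchner, Vyas and Williams \cite{FLVW22} extend the game analysis to
rooted trees, keeping separate thresholds for a leading $\exists$ and a leading
$\forall$.

Carmosino et al.\ \cite{CFI24a,CFI24b} organize Spoiler's side of such arguments
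by means of \emph{parallel play}. Using a strategy of alternating midpoint moves,
they show that, for separating linear orders by size, the number of quantifiers
exceeds the rank by at most one. Their vocabulary has constants for the two
endpoints, which changes the exact thresholds. Our Lemma~\ref{lem:cases} is a
syntactic form of parallel play, and our sentences describe the same kind of
strategy.

Thomas \cite{Tho84} uses a game in which a block of quantifiers is played in one
move. For blocks of lengths $j_1,\dots,j_s$, Blanchet-Sadri \cite{BS89} obtains
the threshold $(j_1+1)\cdots(j_s+1)-1$, and the count in our
Lemma~\ref{lem:deletion}(a) is the one behind that formula. This game treats
$\exists$ and $\forall$ alike, so for alternating prefixes it gives only $2^r-1$.

Dawar and Sankaran \cite{DS21} use a one-directional game for prefix classes,
played on a single pair of structures. Lemma~\ref{lem:deletion} can be read as a
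Duplicator strategy in a game of that kind. Grohe and Schweikardt \cite{GS05}
and Hella and V\"a\"an\"anen \cite{HV15} follow interval lengths through a formula
in order to bound its size. Our main point is that counts of this elementary
kind, applied two quantifiers at a time, already give the exact value of $g(r)$
for every $r\ne3$.

\subsection{Overview of the Sections}
Section~\ref{sec:equiv} recalls the standard proof of Theorem~\ref{thm:equiv},
which is needed only for item (iii) of Theorem~\ref{thm:pairs}.
Section~\ref{sec:prelims} fixes notation. Section~\ref{sec:upper} proves the
upper bound, and Section~\ref{sec:three} improves it for $r=3$.
Section~\ref{sec:lower} constructs the matching sentences.
Section~\ref{sec:final} deduces the theorems, and Section~\ref{sec:conc}
concludes. No proof relies on a result from the papers cited above.

\section{Proof of the Equivalence Theorem}\label{sec:equiv}

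Vocabularies are finite and relational, and the connectives are
$\neg,\wedge,\vee$. By prenexing and adding vacuous quantifiers, every formula
with at most $r$ quantifiers is equivalent to a prenex formula with exactly $r$.

\begin{proof}[Proof of Theorem~\ref{thm:equiv}]
We use induction on $r$. For $r=0$, Spoiler wins just when no atomic type occurs
on both sides. In that case the disjunction of the types occurring in
$\mathcal A$ separates the sides, and otherwise no quantifier-free formula does.

Let $r\ge1$. A winning first move must succeed when Duplicator makes all possible
replies. By induction, some $\psi(\bar x,y)$ with at most $r-1$ quantifiers
separates the resulting sets. Then $\exists y\,\psi$ separates $\mathcal A$ from
$\mathcal B$ if the move was in $\mathcal A$, and $\forall y\,\psi$ does if it was
in $\mathcal B$. Conversely, take a separating prenex formula with $r$
quantifiers. If it is $\exists y\,\psi$, Spoiler chooses a witness on each board
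of $\mathcal A$. If it is $\forall y\,\psi$, he chooses a counterexample on each
board of $\mathcal B$. After any reply $\psi$ separates the two sets, so he wins
by induction.
\end{proof}

\section{Preliminaries}\label{sec:prelims}

Put $h(0)=0$, and for $r\ge1$ put
\[
h(r)=\begin{cases}2h(r-1)&\text{for even $r$,}\\
2h(r-1)+1&\text{for odd $r$.}\end{cases}
\]
The values are $0,1,2,5,10,21,42,\dots$, that is,
$h(r)=\lfloor 2^{r+1}/3\rfloor$. Theorem~\ref{thm:g} says that $g(r)=h(r)$ for
$r\ne3$ and that $g(3)=4$.

Let $\bar a$ be a tuple with $d$ distinct entries in a linear order $L$. These
entries cut the remaining points into $d+1$ possibly empty intervals, the
\emph{gaps} of $\bar a$. The order type of $\bar a$ and the sequence of gap sizes
determine $(L,\bar a)$ up to isomorphism. The only gap of the empty tuple is $L$.
We write $L-p$ for $L$ with the point $p$ deleted.

\section{Upper Bounds on $g(r)$}\label{sec:upper}

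\begin{defi}
Let $t\ge0$ be an integer. A formula $\varphi(\bar x)$ is \emph{$t$-stable} if
\[
L\models\varphi(\bar a)\quad\text{implies}\quad L-p\models\varphi(\bar a)
\]
whenever $|L|\ge2$ and $p$ lies in a gap of $\bar a$ with more than $t$ points.
\end{defi}

Quantifier-free formulas are $0$-stable, and a $t$-stable formula is $t'$-stable
for every $t'\ge t$.

\begin{lem}[Deletion Lemma]\label{lem:deletion}
If $\varphi$ is $t$-stable, then
\begin{enumerate}
\item[(a)] $\exists y_1\cdots\exists y_j\,\varphi$ is $((j+1)t+j)$-stable;
\item[(b)] $\forall y\,\varphi$ is $2t$-stable.
\end{enumerate}
\end{lem}

\begin{proof}
Let $G$ be the gap of $\bar a$ that contains $p$.

(a) Suppose that $L\models\varphi(\bar a,\bar b)$ and $|G|>(j+1)t+j$. More than
$(j+1)t$ points of $G$ are not among the $j$ witnesses $\bar b$, and they fall
into at most $j+1$ gaps of $\bar a\bar b$. One of these gaps has more than $t$
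points. For $q$ in that gap, $L-q\models\varphi(\bar a,\bar b)$. Since $p$ and $q$
both lie in $G$, we have $(L-p,\bar a)\cong(L-q,\bar a)$. Hence
$L-p\models\exists\bar y\,\varphi(\bar a,\bar y)$.

(b) Suppose that $L\models\forall y\,\varphi(\bar a,y)$ and $|G|>2t$, and let
$b\in L-p$. At least $2t-1$ points of $G-p$ differ from $b$, and they form one or
two gaps of $\bar ab$ in $L-p$. One of these gaps has at least $t$ points. Insert
a new point $q$ into it, and call the resulting order $L'$. Then
$(L',\bar a)\cong(L,\bar a)$, so $L'\models\varphi(\bar a,b)$. The gap of
$\bar ab$ containing $q$ has more than $t$ points, so $\varphi(\bar a,b)$ also
holds in $L'-q=L-p$.
\end{proof}

\begin{prop}\label{prop:upper}
Every prenex formula with $r$ quantifiers is $h(r)$-stable.
\end{prop}

\begin{proof}
We use induction on $r$, the case $r=0$ being clear. For odd $r$, apply
Lemma~\ref{lem:deletion} to the first quantifier. This gives a bound of at most
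$2h(r-1)+1=h(r)$. For even $r\ge2$, let $t=h(r-2)$ and apply the lemma to the
first two quantifiers, taking $j=2$ if both are existential:
\[
\begin{array}{c|cccc}
\text{first two quantifiers}&\exists\exists&\exists\forall&\forall\exists&\forall\forall\\
\hline
\text{bound}&3t+2&4t+1&4t+2&4t
\end{array}
\]
Each entry is at most $4t+2=h(r)$.
\end{proof}

\section{Interlude: Why Three Quantifiers Fall One Short}\label{sec:three}

When there are no free variables, the bound $h(3)=5$ can be improved.

\begin{lem}\label{lem:three}
Every prenex sentence with three quantifiers is $4$-stable.
\end{lem}

\begin{proof}
Lemma~\ref{lem:deletion} gives the bound $2h(2)=4$ for prefixes that start with
$\forall$. It gives $3$, $2$ and $1$ for $\exists\exists\exists$,
$\exists\exists\forall$ and $\exists\forall\forall$. This leaves
$\exists x\,\psi(x)$, where $\psi(x)=\forall y\exists z\,\theta(x,y,z)$ and
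$\theta$ is quantifier-free. That sentence is $5$-stable. So it suffices to
assume that $\psi(a)$ holds in $\{1,\dots,5\}$ and to satisfy $\psi$ in an order
of size $4$.

If $a\ne3$, then $a$ has a gap with at least three points. We may delete one of
them, because $\psi$ is $2$-stable. So let $a=3$, and choose for each $y$ a
witness $f(y)$ with $\theta(3,y,f(y))$. By left--right symmetry we may assume
$f(3)\ge3$.

Suppose that $f(c)<3$ for some $c\in\{4,5\}$. Then $\psi(3)$ holds in
$\{1,2,3,c\}$. Indeed, $y=c$ keeps its witness, and for $y\le3$ a witness greater
than $3$ can be replaced by $c$ without changing the order type of the triple.

Otherwise $f$ maps $\{3,4,5\}$ into itself. Then $\psi(3)$ holds in $\{3,4,5\}$,
and also in its isomorphic copy $\{3,4,6\}$. Every $y$ in the union
$\{3,4,5,6\}$ thus has a witness there, so $\psi(3)$ holds in the union.
\end{proof}

\section{Lower Bounds on $g(r)$}\label{sec:lower}

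Let $\pi_r$ be the alternating prefix of length $r$ that ends in $\exists$, with
$\pi_0$ empty. Thus $\pi_r=\exists\pi_{r-1}$ for odd $r$, and
$\pi_r=\forall\pi_{r-1}$ for even $r\ge2$. Let $P_r$ be the class of formulas that
are equivalent, over linear orders, to a prenex formula with prefix $\pi_r$.
Adding a vacuous quantifier shows that $P_{r-1}\subseteq P_r$.

\begin{lem}\label{lem:cases}
The class $P_r$ is closed under definition by quantifier-free cases: if
$\varphi,\psi\in P_r$ and $\delta$ is quantifier-free, then
$(\delta\wedge\varphi)\vee(\neg\delta\wedge\psi)\in P_r$. In particular,
$\delta\wedge\varphi\in P_r$.
\end{lem}

\begin{proof}
Write $\varphi$ and $\psi$ as $\pi_r\bar y\,\varphi_0$ and $\pi_r\bar y\,\psi_0$,
with the same fresh variables $\bar y$. The truth of $\delta$ does not depend on
$\bar y$, so
$\pi_r\bar y\,((\delta\wedge\varphi_0)\vee(\neg\delta\wedge\psi_0))$ is as
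required. For the last claim take $\psi$ to be false.
\end{proof}

A \emph{definable set} is an expression $S=\{z:\sigma(z,\bar w)\}$ with $\sigma$
quantifier-free. The parameters $\bar w$ are free variables of any statement
about $S$. We write $U$ for the whole order, and call $S$ \emph{proper} if
$S\ne U$ in every order and for all values of the parameters. For a fresh
variable $x$, let $S_{<x}$, $S_{\le x}$ and $S_{>x}$ be the indicated parts of
$S$. They are definable, and $S_{<x}$ and $S_{>x}$ are proper because they omit
$x$.

There are two ways to test $|S|\ge k$ by cutting $S$ at $x$:
\begin{align*}
\Both_k(S,x)&:\quad x\in S\ \wedge\ |S_{<x}|\ge\lfloor\tfrac{k-1}2\rfloor\ \wedge\
 |S_{>x}|\ge\lceil\tfrac{k-1}2\rceil &&(k\ge1),\\
\Either_k(S,x)&:\quad |S_{<x}|\ge\lfloor\tfrac k2\rfloor\ \vee\
 |S_{>x}|\ge\lceil\tfrac k2\rceil &&(k\ge2).
\end{align*}
For $k\in\{0,1\}$, let $\Either_k(S,x)$ be the statement $|S|\ge k$ itself, which
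is in $P_1$. Clearly, for $k\ge 1$, we have $|S|\ge k$ if and only if
$\exists x\,\Both_k(S,x)$. The universal counterpart is as follows.

\begin{lem}\label{lem:either}
Fix an order and values of the parameters, and let $J$ be any nonempty set of
points with $S\subseteq J$. Then $|S|\ge k$ if and only if $\Either_k(S,x)$ holds
for all $x\in J$.
\end{lem}

\begin{proof}
This is trivial for $k\le1$. Otherwise put $a=\lfloor k/2\rfloor$ and
$b=\lceil k/2\rceil$. If $\Either_k(S,x)$ fails for some $x$, then
$|S|\le(a-1)+1+(b-1)<k$. Conversely, if $a\le|S|<k$ then it fails at the $a$th
point of $S$, and if $|S|<a$ then it fails everywhere.
\end{proof}

The freedom in choosing $J$ lets one universal quantifier test two sets. We need
only split the order into two nonempty parts, one containing each set.

\begin{lem}[Halving Lemma]\label{lem:halving}
Let $S$ be a definable set and let $r\ge1$.
\begin{enumerate}
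\item[(a)] If $r$ is odd, $S$ is proper and $1\le k\le h(r)$, then
$\Both_k(S,x)\in P_{r-1}$.
\item[(b)] If $r$ is even and $0\le k\le h(r)$, then $\Either_k(S,x)\in P_{r-1}$.
\end{enumerate}
\end{lem}

\begin{proof}
We use induction on $r$. For $r=1$ we have $k=1$, and $\Both_1(S,x)$ says only
that $x\in S$.

Let $r$ be even. We may assume $k\ge2$, so that $a=\lfloor k/2\rfloor$ and
$b=\lceil k/2\rceil$ lie between $1$ and $h(r-1)$. Then $\Either_k(S,x)$ is
equivalent to
\[
\exists y\ \begin{cases}
\Both_a(S_{<x},y)&\text{if }y<x,\\
\Both_b(S_{>x},y)&\text{otherwise,}
\end{cases}
\]
because the first formula can hold only for $y<x$ and the second only for $y>x$.
The two formulas are in $P_{r-2}$ by induction, so the whole is in $P_{r-1}$ by
Lemma~\ref{lem:cases}.

Let $r\ge3$ be odd. Now $a=\lfloor(k-1)/2\rfloor$ and $b=\lceil(k-1)/2\rceil$ lie
between $0$ and $h(r-1)$. Then $\Both_k(S,x)$ is equivalent to
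\[
x\in S\ \wedge\ \forall y\ \begin{cases}
\Either_a(S_{<x},y)&\text{if }y\in S_{\le x},\\
\Either_b(S_{>x},y)&\text{otherwise.}
\end{cases}
\]
To see this, assume $x\in S$ and apply Lemma~\ref{lem:either} twice. The set
$S_{\le x}$ contains $S_{<x}$, and it is nonempty because it contains $x$. Its
complement in $U$ contains $S_{>x}$, and it is nonempty because $S$ is proper. As
before, the displayed formula is in $P_{r-1}$ by induction and
Lemma~\ref{lem:cases}.
\end{proof}

It remains to count $U$ itself, which is not proper.

\begin{prop}\label{prop:lower}
If $r\ne3$ and $1\le k\le h(r)$, then the statement $|U|\ge k$ is in $P_r$. If
$1\le k\le4$, then it can be expressed with three quantifiers.
\end{prop}

\begin{proof}
The case $r=1$ is trivial. For even $r$, take $\forall x\,\Either_k(U,x)$ and use
Lemmas~\ref{lem:either} and~\ref{lem:halving}(b).

Let $r\ge5$ be odd. Since $P_2\subseteq P_r$, we may assume $k\ge3$. Then
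$a=\lfloor(k-1)/2\rfloor$ and $b=\lceil(k-1)/2\rceil$ lie between $1$ and
$h(r-1)$. Take
\[
\exists x\,\forall y\ \begin{cases}
\Either_a(U_{<x},y)&\text{if }y<x,\\
\Either_b(U_{>x},y)&\text{if }y>x,\\
\exists u\,\exists v\,(u<x<v)&\text{if }y=x.
\end{cases}
\]
The last clause, borrowed from the sentence $\Phi_5$ of \cite{FLRV25}, says that
$U_{<x}$ and $U_{>x}$ are nonempty. By Lemma~\ref{lem:either}, and since
$a,b\ge1$, the sentence is therefore equivalent to $\exists x\,\Both_k(U,x)$. The
first two clauses are in $P_{r-2}$ by Lemma~\ref{lem:halving}(b), and the last is
in $P_3\subseteq P_{r-2}$. So the sentence is in $P_r$ by Lemma~\ref{lem:cases}.

Finally, three existential quantifiers suffice for $k\le3$. For $k=4$ use
$\forall x\,\Either_4(U,x)$, written as in \cite{FLRV25} in the form
$\forall x\exists y\exists z\,(x<y<z\vee y<z<x)$.
\end{proof}

\section{Tight Bounds on $g(r)$ and Final Theorems}\label{sec:final}

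\begin{proof}[Proof of Theorems~\ref{thm:g} and~\ref{thm:pairs}]
Let $t=h(r)$ if $r\ne3$, and let $t=4$ if $r=3$. Let $\varphi$ be a sentence with
at most $r$ quantifiers. By Proposition~\ref{prop:upper} and
Lemma~\ref{lem:three}, both $\varphi$ and $\neg\varphi$ are $t$-stable. So for
every $n\ge t$, the orders of sizes $n+1$ and $n$ agree on $\varphi$. Hence all
orders of size at least $t$ agree on $\varphi$. On the other hand, for every
$k$ with $1\le k\le t$, Proposition~\ref{prop:lower} gives a sentence with $r$
quantifiers that is true in precisely the orders of size at least $k$.

These two facts show that $g(r)=t$, which is Theorem~\ref{thm:g}. In
Theorem~\ref{thm:pairs}, the first fact shows that (i) implies (ii). The second,
with $k=m+1$, shows that (ii) fails when (i) does. The equivalence of (ii) and
(iii) is Theorem~\ref{thm:equiv}.
\end{proof}

For $r\ge4$ our sentences have the prefix $\pi_r$, as do those of
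\cite[Section~8]{FLRV25}. The proof of the upper bound also shows that no other
prefix would do.

\begin{cor}
Let $r\ge4$. If a prenex sentence with $r$ quantifiers is true in the order of
size $g(r)$ and false in the order of size $g(r)-1$, then its prefix is $\pi_r$.
\end{cor}

\begin{proof}
The sentence is not $(h(r)-1)$-stable. The bounds in Lemma~\ref{lem:deletion}
increase strictly with $t$, so no step in the proof of
Proposition~\ref{prop:upper} can be improved for it. For odd $r$, this forces the
first quantifier to be $\exists$. In the table, only $\forall\exists$ attains
$4t+2$ when $t>0$, and only $\forall\exists$ and $\exists\exists$ attain it when
$t=0$. So the prefix is $\pi_r$ unless it ends in $\forall\exists\exists\exists$.
But for that ending Lemma~\ref{lem:deletion} gives the improved bound
$2\cdot3<h(4)$.
\end{proof}

\section{Conclusions}\label{sec:conc}

The recurrence for $g$ records the cost of a quantifier in the Deletion Lemma,
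which is $2t$ for $\forall$ and $2t+1$ for $\exists$. The proof also locates the
irregularity at $r=3$. By Lemma~\ref{lem:halving}(a), three quantifiers can say
that at least five points lie to the right of a parameter. By
Lemma~\ref{lem:three}, they cannot say that the whole order has at least five
points. An induction on sentences has to work around this exception, while an
induction on formulas with free variables never meets it.

The Deletion Lemma uses little about orders beyond the fact that all deletions
from one gap give isomorphic results. It would be interesting to know whether a
similar argument recovers the exact bounds for rooted trees in \cite{FLVW22}.

\begin{thebibliography}{FLVW22}

\bibitem[BS89]{BS89}
F.~Blanchet-Sadri.
Games, equations and the dot-depth hierarchy.
\emph{Computers \& Mathematics with Applications}, 18:809--822, 1989.

\bibitem[CFI+24a]{CFI24a}
M.~Carmosino, R.~Fagin, N.~Immerman, P.~Kolaitis, J.~Lenchner, and R.~Sengupta.
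On the number of quantifiers needed to define Boolean functions.
In \emph{Proc.\ MFCS}, 2024. arXiv:2407.00688.

\bibitem[CFI+24b]{CFI24b}
M.~Carmosino, R.~Fagin, N.~Immerman, P.~Kolaitis, J.~Lenchner, R.~Sengupta, and
R.~Williams.
Parallel play saves quantifiers.
arXiv:2402.10293, 2024.

\bibitem[DS21]{DS21}
A.~Dawar and A.~Sankaran.
Extension preservation in the finite and prefix classes of first order logic.
In \emph{Proc.\ CSL}, 2021. arXiv:2007.05459.

\bibitem[FLRV25]{FLRV25}
R.~Fagin, J.~Lenchner, K.~W. Regan, and N.~Vyas.
Multi-structural games and number of quantifiers.
\emph{Logical Methods in Computer Science}, 21(1):10:1--10:37, 2025.
Conference version in \emph{Proc.\ LICS}, 2021. arXiv:2104.14709.

\bibitem[FLVW22]{FLVW22}
R.~Fagin, J.~Lenchner, N.~Vyas, and R.~Williams.
On the number of quantifiers as a complexity measure.
In \emph{Proc.\ MFCS}, 2022. arXiv:2207.00104.

\bibitem[GS05]{GS05}
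M.~Grohe and N.~Schweikardt.
The succinctness of first-order logic on linear orders.
\emph{Logical Methods in Computer Science}, 1(1:6), 2005.

\bibitem[HV15]{HV15}
L.~Hella and J.~V\"a\"an\"anen.
The size of a formula as a measure of complexity.
In \emph{Logic Without Borders}. De Gruyter, 2015. arXiv:1208.4803.

\bibitem[Imm81]{Imm81}
N.~Immerman.
Number of quantifiers is better than number of tape cells.
\emph{Journal of Computer and System Sciences}, 22(3):384--406, 1981.

\bibitem[Ros82]{Ros82}
J.~G. Rosenstein.
\emph{Linear Orderings}. Academic Press, 1982.

\bibitem[Tho84]{Tho84}
W.~Thomas.
An application of the Ehrenfeucht--Fra\"{\i}ss\'e game in formal language theory.
\emph{M\'emoires de la Soci\'et\'e Math\'ematique de France}, 16:11--21, 1984.

\end{thebibliography}

\end{document}
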